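# Causal State Information Is as Good as Noncausal in Networks with Relays and Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider memoryless networks whose law depends on an autonomous ergodic state. For networks in which no node both transmits and receives, Lapidoth, Ni, and Wang showed that causal and noncausal state information give the same capacity region if the receivers know the state. Their theorem excludes relays, feedback, and two-way communication. We prove the equivalence for arbitrary networks and arbitrary message demands, and in a stronger form. If the network consists of several subchannels, each node needs only the present states of the subchannels on which it transmits and the past states of those to which it is attached. This local knowledge achieves every rate that is achievable when all nodes know all states in advance. It follows that the capacity region depends only on the marginal state distribution of each subchannel. The result extends to lossy joint source–channel coding and to Gaussian networks with continuous fading.

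## I. Introduction

The value of channel state information depends on when it becomes available. For a point-to-point channel, the capacity was found by Shannon [1] when the encoder learns each state just before it transmits, and by Gel'fand and Pinsker [2] when it learns the whole sequence in advance. The two capacities differ in general. They coincide when the decoder also knows the state, since one can then use a separate code for each state [3], [4]. It is natural to ask whether this coincidence is a general property of networks.

Most network capacity regions are unknown, so the question cannot be answered by comparing formulas. Jafar [4] proved the equivalence for point-to-point channels and for a class of multiple access channels. Recently, Lapidoth, Ni, and Wang [5] proved it for all finite-alphabet *bipartite* networks, in which every node is either a transmitter or a receiver. They fix one state sequence on which a noncausal code performs well, and permute the channel uses to match the actual states to it. Such a permutation is not possible when an input depends on earlier outputs. Accordingly, the relay channel and the two-way channel are explicitly excluded in [5], and to our knowledge the question has remained open for networks with such nodes.

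In this paper, we answer it for all networks. Our theorem covers the following cases:

- *Topology:* relay networks with or without cycles, two-way channels, and channels with noisy or noiseless feedback, under arbitrary message demands.
- *State information:* local causal knowledge, which is shown to be as good as global noncausal knowledge.
- *State processes:* every finite-state process allowed in [5], and stationary ergodic processes on general alphabets, including Gaussian fading under power constraints.

Table I compares the results.

**Table I. Models with a commonly known state for which the equivalence is proved**

| Model | [4] | [5] | This paper |
|---|:-:|:-:|:-:|
| Point-to-point channel | ✓ | ✓ | ✓ |
| General broadcast and interference channels | | ✓ | ✓ |
| Relay networks | | | ✓ |
| Two-way channels and networks with feedback | | | ✓ |
| Gaussian networks with continuous fading | | | ✓ |

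Our scheme has three ingredients: a list of reference state sequences, a staggered schedule, and an outer code. Many copies of a noncausal code are run at once, each pretending that the states follow a reference sequence. The copies are staggered so that, in each frame, all steps of the code are being executed by different copies. The transmissions of a frame then do not depend on one another, and together they require each state about as often as it occurs.

The use of a reference sequence is due to [5]. Unfolding a code in time goes back to [6]. Parallel copies protected by an outer code are the stacked networks of [7], and rescheduling arguments were used in [8] to show that capacity does not depend on link delays. Matching quantized fading states is familiar from ergodic interference alignment and neutralization [9], [10]. Our contribution is to combine these into a causal simulation of an arbitrary interactive protocol.

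Section II gives the model, and Section III states and proves the main theorem. Section IV derives two consequences. Section V shows by examples that the assumptions are needed, and Section VI treats Gaussian networks. Section VII concludes.

### A. Notation

We write $[1:n]=\{1,\ldots,n\}$ and $s^n=(s_1,\ldots,s_n)$. The total variation distance is $d_{\rm TV}$, and logarithms are binary. All alphabets are standard Borel spaces, and all maps are measurable.

## II. Network Model

### A. A two-node scenario

Consider a two-way channel with two equally likely i.i.d. states, and a noncausal code of length $n$ that works well on a particular typical sequence $s^n$. Its $i$-th inputs depend on its first $i-1$ outputs, so the steps must be executed in order. Nodes with causal knowledge could wait for state $s_i$ before executing step $i$. This takes $2n$ channel uses on average and halves the rate.

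Suppose instead that $n$ copies of the code are in progress, and that the $i$-th copy is ready for step $i$. About half of the copies are then waiting for each state, and almost every channel use can serve one of them. The model below is a general setting in which this observation can be applied.

### B. General networks

A network has $N$ nodes and $E$ subchannels. Subchannel $e$ has a set $\mathcal T_e$ of transmitting nodes and a set $\mathcal R_e$ of receiving nodes, which may overlap. At time $i$, it has inputs $X_{e,i}=(X_{e,k,i}:k\in\mathcal T_e)$, a state $S_{e,i}\in\mathcal S_e$, and outputs

$$Y_{e,i}=(Y_{e,k,i}:k\in\mathcal R_e)=\psi_e(X_{e,i},S_{e,i},Z_{e,i}).$$

The $Z_{e,i}$ are i.i.d. uniform on $[0,1]$. We denote the law of $\psi_e(x,s,Z)$ by $W_e(\cdot|x,s)$. Any state-dependent memoryless network has this form with $E=1$.

Each input symbol has a cost $c_{e,k}(x)\in[0,\infty)$, and each input alphabet contains an *idle* symbol of cost zero. Node $k$ has a budget $\Gamma_k>0$ per channel use. Unconstrained networks correspond to $c_{e,k}\equiv0$. We assume the following regularity condition.

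**(R)** For all $b,\delta>0$, each $\mathcal S_e$ has a countable partition into *cells* such that
$$d_{\rm TV}\big(W_e(\cdot|x,s),W_e(\cdot|x,s')\big)\le\delta$$
whenever $s$ and $s'$ lie in the same cell and every component of $x$ has cost at most $b$.

If $\mathcal S_e$ is finite, we take its elements as the cells. Condition (R) also holds for any $\mathcal S_e$ when the input and output alphabets are finite, because the transition matrices then lie in a bounded subset of a Euclidean space.

Let $S_i=(S_{1,i},\ldots,S_{E,i})$. The process $\mathbf S=(S_i)_{i\ge1}$ has *frequencies* $(P_1,\ldots,P_E)$ if, for every $e$ and every measurable $A\subseteq\mathcal S_e$,

$$\frac1n\big|\{i\le n:S_{e,i}\in A\}\big|\to P_e(A)\quad\text{in probability}.\tag{1}$$

It is *admissible* if, in addition, one of the following holds:

- **(A1)** Every $\mathcal S_e$ is finite and every $P_e$ has full support.
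- **(A2)** $S_{e,i}\sim P_e$ for all $e$ and $i$.

Condition (A1) with (1) is the assumption of [5]. Every stationary ergodic process satisfies (A2) and (1). The states of different subchannels may be arbitrarily dependent.

In a *protocol* of length $n$, node $k$ starts with data $U_k$. It chooses its inputs at each time from $U_k$, its past outputs, and its state information, and it finally produces a result $V_k$. The data $U=(U_1,\ldots,U_N)$, the states, and the noise are mutually independent. We consider two types of protocols.

- *Noncausal:* every node knows $S^n$ from the start.
- *Locally causal:* at time $i$, node $k$ knows $S_e^i$ for each $e$ with $k\in\mathcal T_e$, and $S_e^{i-1}$ for each $e$ with $k\in\mathcal R_e$. When it produces $V_k$, it knows $S_e^n$ for these subchannels.

A *code* is a protocol for sending finitely many independent messages $M_\sigma$, where $M_\sigma$ is uniform on a set of size $\lceil 2^{nR_\sigma}\rceil$. Each message is given to some nodes and demanded by some nodes. An error occurs if any demanded message is decoded incorrectly. A rate vector is achievable if the error probability can be made to vanish as $n\to\infty$.

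Let $\mathcal C_{\rm nc}(\mathbf S)$ be the closure of the set of rates achievable by noncausal codes in which the *expected* total cost of each node $k$ is at most $n\Gamma_k$. Let $\mathcal C_{\rm lc}(\mathbf S)$ be the corresponding region for locally causal codes in which this cost is *always* at most $n\Gamma_k$. Clearly $\mathcal C_{\rm lc}(\mathbf S)\subseteq\mathcal C_{\rm nc}(\mathbf S)$.

### C. Examples

**Example 1 (Relay, two-way, and feedback channels).** Let $E=1$. The relay channel has $\mathcal T_1=\{1,2\}$ and $\mathcal R_1=\{2,3\}$, and the two-way channel has $\mathcal T_1=\mathcal R_1=\{1,2\}$. Feedback is modeled by including the transmitters in $\mathcal R_1$. The networks of [5] are those with finite alphabets and $\mathcal T_1\cap\mathcal R_1=\emptyset$.

**Example 2 (Multihop networks).** Let each hop be a subchannel, with arbitrary interference within the hop. In a locally causal protocol, a relay knows the present and past states of its outgoing hop and the past states of its incoming hop. It is told nothing about the other hops.

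**Example 3 (Imperfect state information).** Let $E=1$. Suppose that the physical state $\tilde S_i$ and a commonly known estimate $S_i$ form i.i.d. pairs. Averaging the channel law over $\tilde S_i$ given $S_i$ gives a network of the above form. Any further knowledge of $\tilde S_i$ at a receiver is included in its output.

## III. Equivalence Theorem

We first outline the scheme. Its details are given in the proofs.

- *Reference sequences:* We fix a finite list of state sequences on which a given noncausal protocol performs well on average. Together, they visit each cell at most slightly more often than the true states do.
- *Staggered schedule:* Many runs of the protocol are divided into batches. A new batch starts in each frame, and every active batch advances by one step per frame.
- *Outer code:* A small fraction of the runs end in error. These errors are corrected by coding across the runs.

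Our main result is as follows.

**Theorem 1.** *Let $\mathbf S$ and $\mathbf S'$ be admissible state processes with the same frequencies. For every network satisfying (R) and all message demands,*
$$\mathcal C_{\rm nc}(\mathbf S)=\mathcal C_{\rm lc}(\mathbf S)=\mathcal C_{\rm lc}(\mathbf S')=\mathcal C_{\rm nc}(\mathbf S').$$

**Remark 1.** Every intermediate form of state information, such as global causal knowledge or finite lookahead, gives the same region. Dependence of the states over time or across subchannels has no effect on it.

**Remark 2.** The theorem concerns vanishing error probability. We make no claim about rates achievable at a fixed positive error probability.

The proof rests on the following simulation theorem.

**Theorem 2.** *Let $\mathbf S$ be admissible, let $\mathbf S'$ have the same frequencies, and let $0<\eta\le1/10$. There is an $n_0$ with the following property.*

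*Fix a law for the data and a noncausal protocol of length $n\ge n_0$ whose input symbols have bounded costs. Let $g_1,\ldots,g_J$ be bounded nonnegative functions of its data, results, and channel inputs, with expectations $\bar g_j$ under $\mathbf S$. Let $\gamma>0$.*

*Then, for all large $m$, there is a locally causal protocol of length $m$ for $\mathbf S'$ that performs $Q=Q(m)$ runs on independent copies of the data, such that:*

1. *$1-4\eta\le Qn/m\le 1/(1+2\eta)$;*
2. *each input symbol of each run is sent at most once, and all other transmitted symbols are idle;*
3. *with probability tending to one as $m\to\infty$,*
$$\frac1Q\sum_{q=1}^Q g_j(\text{run }q)\le(1+\eta)\bar g_j+\gamma\quad\text{for all }j.\tag{2}$$

The reference sequences are supplied by the next lemma, which is proved in Appendix A.

**Lemma 1.** *Let $\mathbf S$ be admissible and $0<\eta\le1/10$. There is an $n_0$ such that the following holds for every $n\ge n_0$. Given countable partitions into cells (singletons under (A1)), bounded nonnegative functions $h_1,\ldots,h_J$ of $s^n$, and $\gamma'>0$, there exist $L$ and sequences $s^n(1),\ldots,s^n(L)$ satisfying*

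$$\frac1L\sum_{l=1}^L h_j(s^n(l))\le(1+\eta)\,\mathrm E\,h_j(S^n)+\gamma'\tag{3}$$

*for all $j$, and*

$$d_{e,A}:=\big|\{(l,i):s_{e,i}(l)\in A\}\big|\le(1+\eta)Ln\,P_e(A)\tag{4}$$

*for all $e$ and all cells $A$ of $\mathcal S_e$.*

*Proof of Theorem 2.* Take $n_0$ from Lemma 1. Let $b$ bound the symbol costs, and let $G>0$ bound all the $g_j$.

*1) Reference sequences.* Choose cells according to (R) with $\delta=\gamma/(3nEG)$. Let $h_j(s^n)$ be the expectation of $g_j$ when the noncausal protocol is run with the fixed state sequence $s^n$. Since the states are independent of the data and the noise, $\mathrm E\,h_j(S^n)=\bar g_j$. Apply Lemma 1 with $\gamma'=\gamma/3$. The resulting list is part of the protocol description and is known to all nodes.

*2) Schedule.* Set

$$K=\lceil n/\eta\rceil,\qquad F=K+n-1,\qquad T=\lfloor m/F\rfloor,\qquad B=\left\lfloor\frac{T}{(1+2\eta)Ln}\right\rfloor .$$

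The first $FT$ channel uses form $F$ frames of length $T$, and the rest are idle. There are $K$ batches. Each batch contains $B$ runs for each of the $L$ reference sequences, so $Q=KBL$. Only $T$ and $B$ grow with $m$.

We have $Qn\le KT/(1+2\eta)\le m/(1+2\eta)$ and

$$\lim_{m\to\infty}\frac{Qn}{m}=\frac{K}{F(1+2\eta)}\ge\frac1{(1+\eta)(1+2\eta)}\ge1-3\eta .$$

This proves the first assertion.

A run in batch $t\in[1:K]$ executes its step $i\in[1:n]$ in frame $t+i-1$. This creates one *job* on each subchannel. If the run has reference index $l$, its job on subchannel $e$ requests the cell containing $s_{e,i}(l)$.

For each frame $f$, subchannel $e$, and cell $A$, put the jobs requesting $A$ in a list $\mathcal J_{f,e,A}$ with a fixed order. In a given frame, each step $i$ is executed by at most one batch. Hence (4) gives

$$|\mathcal J_{f,e,A}|\le B\,d_{e,A}\le\frac{1+\eta}{1+2\eta}\,T\,P_e(A).\tag{5}$$

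*3) Operation at node $k$.* Suppose that the state of subchannel $e$ falls in cell $A$ for the $r$-th time in frame $f$. If $r>|\mathcal J_{f,e,A}|$, all nodes in $\mathcal T_e$ send idle symbols on $e$. Otherwise, they serve the $r$-th job of the list, say step $i$ of run $q$.

To serve it, node $k\in\mathcal T_e$ sends the symbol that the noncausal protocol prescribes for subchannel $e$ at step $i$. It computes this symbol from its data for run $q$, its outputs in steps $1,\ldots,i-1$ of run $q$, and the reference sequence of run $q$.

After the frame, each $k\in\mathcal R_e$ uses the states of subchannel $e$ in that frame to assign its outputs to the jobs. A job that was not served is assigned idle inputs and fixed outputs. After the last frame, each node computes its result for every run, again using the reference sequence.

Steps $1,\ldots,i-1$ of run $q$ belong to earlier frames, so their outputs are available when step $i$ is served. The job served on subchannel $e$ is determined by the present and past states of $e$ alone. Thus the protocol is locally causal, and the second assertion holds by construction.

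*4) Error analysis.* The number of visits to $A$ in frame $f$ is the difference between the numbers of visits up to times $fT$ and $(f-1)T$. By (1), this number divided by $T$ converges to $P_e(A)$ in probability.

The lists that can be nonempty are indexed by a finite set that does not depend on $m$, and their cells have $P_e(A)>0$ by (4). Therefore (5) shows that all jobs are served with probability tending to one. This event depends only on the states.

Condition on any state sequence for which all jobs are served. The assignment of jobs to channel uses is now fixed. Each run is a function of its own data and of the noise variables $Z_{e,i}$ of its own jobs. Different runs use disjoint sets of these variables, so the runs are conditionally independent.

Consider a run with reference index $l$. It differs from an execution of the noncausal protocol on $s^n(l)$ in only one respect: each of its $nE$ channel states is replaced by a state in the same cell. Couple the two executions step by step. As long as they agree, their inputs are equal and have costs at most $b$. By (R), each subchannel use can then be coupled to disagree with probability at most $\delta$. The conditional expectation of $g_j$ for this run is therefore at most

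$$h_j(s^n(l))+nE\delta G=h_j(s^n(l))+\gamma/3 .$$

All reference indices are used equally often. By (3), the left side of (2) has conditional mean at most $(1+\eta)\bar g_j+2\gamma/3$. Its conditional variance is at most $G^2/Q$. By Chebyshev's inequality, (2) fails with conditional probability at most $9JG^2/(\gamma^2Q)$. This bound tends to zero and does not depend on the state sequence. ∎

To apply Theorem 2 under an expected cost constraint, we need a truncation lemma, which is proved in Appendix B.

**Lemma 2.** *Let $\gamma>0$. A noncausal protocol with finite expected costs can be modified to have bounded symbol costs. The modification changes its execution with probability at most $\gamma$, and increases the expected total cost of each node by at most $\gamma$.*

*Proof of Theorem 1.* It suffices to show that $\mathcal C_{\rm nc}(\mathbf S)\subseteq\mathcal C_{\rm lc}(\mathbf S')$. The theorem then follows by exchanging the two processes and using $\mathcal C_{\rm lc}\subseteq\mathcal C_{\rm nc}$.

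Let $(R_\sigma)$ be achievable noncausally for $\mathbf S$. Messages of rate zero can be ignored. Fix a small $\eta\le1/10$ and a noncausal code of length $n\ge\max(n_0,1/\eta)$ with error probability at most $\eta$. Let

$$\gamma=\eta\min\{1,\Gamma_1/3,\ldots,\Gamma_N/3\}.$$

By Lemma 2, we may assume that the symbol costs are bounded, the error probability is at most $2\eta$, and the expected cost of node $k$ is at most $n\Gamma_k+\gamma$. Apply Theorem 2, taking the $g_j$ to be the error indicator and the total costs of the $N$ nodes.

*1) Codebook generation.* Identify the set of values of message $\sigma$ in the length-$n$ code with $\mathbb Z_\mu$, where $\mu=\lceil2^{nR_\sigma}\rceil$. A Hamming ball of radius $8\eta Q$ in $\mathbb Z_\mu^Q$ contains at most $2^Q\mu^{8\eta Q}$ words. The greedy construction therefore gives a code with minimum distance greater than $8\eta Q$ and with at least $2^{-Q}\mu^{(1-8\eta)Q}$ codewords. Its rate per channel use is at least

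$$\frac{Qn}{m}\Big((1-8\eta)R_\sigma-\frac1n\Big)\ge(1-4\eta)\big((1-8\eta)R_\sigma-\eta\big),\tag{6}$$

where $\eta$ is small enough for the right side to be positive. For each $\sigma$, draw an independent uniform dither in $\mathbb Z_\mu^Q$ and reveal it to all nodes.

*2) Encoding and decoding.* A node holding message $\sigma$ adds the dither to the corresponding codeword. It uses the $q$-th symbol of the sum as message $\sigma$ in run $q$. These symbols are independent and uniform, as Theorem 2 requires.

The nodes then execute the protocol of Theorem 2. If the next inputs of node $k$ would bring its total cost above $m\Gamma_k$, it sends only idle symbols from then on. The cost constraints therefore always hold. A destination subtracts the dither from its $Q$ estimates and decodes to the nearest codeword.

*3) Error analysis.* Consider first the execution without the stopping rule, and suppose that (2) holds. The total cost of node $k$ is at most

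$$Q\big((1+\eta)(n\Gamma_k+\gamma)+\gamma\big)\le Q(1+2\eta)n\Gamma_k\le m\Gamma_k .$$

Hence the stopping rule is never triggered. The fraction of runs in error is at most $2\eta(1+\eta)+\gamma\le4\eta$, which is less than half the relative minimum distance. Every destination therefore decodes correctly.

The error probability, averaged over the dithers, thus tends to zero. For each $m$, some fixed choice of dithers does at least as well. Letting $\eta\to0$ in (6) gives $(R_\sigma)\in\mathcal C_{\rm lc}(\mathbf S')$. ∎

## IV. Consequences

### A. Reduction to a network without states

Suppose that every $\mathcal S_e$ is finite and that, for some integer $D$, all the numbers $DP_e(s)$ are positive integers. Let $\mathcal N_D$ be the network without states that has $DP_e(s)$ independent copies of $W_e(\cdot|\cdot,s)$ for every $e$ and $s$, with budgets $D\Gamma_k$.

**Corollary 1.** *The common region in Theorem 1 is $1/D$ times the capacity region of $\mathcal N_D$.*

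*Proof.* Let $\mathbf S'$ be a deterministic sequence of period $D$ in which subchannel $e$ is in state $s$ exactly $DP_e(s)$ times per period. This process is admissible. One period emulates one use of $\mathcal N_D$, which gives one inclusion.

For the other inclusion, apply the construction of Section III to $\mathbf S'$ with $m$ a multiple of $FD$. Frames then consist of whole periods, and the inputs in a frame depend only on outputs from earlier frames. The result is a code of length $m/D$ for $\mathcal N_D$. Other lengths are obtained by padding with idle symbols. ∎

**Example 4 (Networks of point-to-point links).** Suppose that every subchannel is a finite-alphabet point-to-point link without costs, and that each message originates at one node. Koetter, Effros, and Médard [7] proved that replacing each link of a network of independent discrete memoryless channels by a noiseless bit pipe of the same capacity preserves the capacity region. In the setting of Corollary 1, link $e$ can therefore be replaced by a bit pipe of capacity

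$$\sum_s P_e(s)\max_{p(x)}I(X_e;Y_e|S_e=s).$$

This holds even if the link states are correlated and all nodes know them in advance.

### B. Joint source–channel coding

Let $(U_{1,i},\ldots,U_{N,i})$, $i\in[1:n]$, be i.i.d. source tuples. Node $k$ starts with $U_k^n$ and produces $V_k^n$. Fix finitely many bounded nonnegative distortion measures $d_j(u_1,\ldots,u_N,v_1,\ldots,v_N)$. This formulation includes lossy computation of functions of the sources.

A vector $(\Delta_j)$ is achievable if the expected per-letter distortions have limit superior at most $\Delta_j$. The cost constraints are those of Section II-B.

**Corollary 2.** *Under the assumptions of Theorem 1, the closure of the set of achievable distortion vectors is the same for noncausal and locally causal protocols.*

*Proof.* Choose $\gamma$ as in the proof of Theorem 1, and take a noncausal protocol of length $n\ge n_0$ with distortions at most $\Delta_j+\eta$. Apply Lemma 2 and then Theorem 2, with the per-letter distortions and the total costs as the functions $g_j$. The first $Qn$ source tuples form the data of the runs. The remaining fraction, which is at most $4\eta$, is reconstructed arbitrarily. The budgets are enforced by the same stopping rule.

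The distortions are bounded, and (2) holds with probability tending to one. The resulting expected distortions therefore have limit superior at most $\Delta_j+O(\eta)$. Letting $\eta\to0$ completes the proof. ∎

## V. Necessity of the Assumptions

The reordering argument of [5] uses only the empirical distribution of the states over a whole block. Our schedule also uses the fact, implied by (1), that the same distribution appears in every frame. The following example shows that control over the whole block is not enough once there are relays.

**Example 5 (A diamond network).** Node 1 sends a message $M$ to node 4 through relays 2 and 3. The state takes values in $\{0,2,3\}$ and is known to all nodes. The source input is a pair consisting of an address $J\in\{2,3\}$ and a bit.

- In state 0, relay $J$ receives the bit, and the other relay receives an independent uniform bit.
- In state $j\in\{2,3\}$, node 4 receives a bit sent by relay $j$.

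All other outputs are constant. For blocklength $n=4r$, the state is constant on each quarter of the block. Its values on the four quarters are $(0,2,0,3)$ or $(0,3,0,2)$, each with probability $1/2$. The empirical distribution is always $(1/2,1/4,1/4)$.

With noncausal knowledge, the source always addresses the relay that will be connected next. This achieves rate $1/2$.

With causal knowledge, the inputs in the first quarter depend only on $M$. Given $M$, the output of relay $j$ is a fresh uniform bit whenever $J_i\ne j$. Hence

$$I(M;Y_j^r)\le \mathrm E\,\big|\{i\le r:J_i=j\}\big|,$$

and $I(M;Y_j^r)\le r/2$ for some $j\in\{2,3\}$. Condition on the state sequence in which this relay is connected first. The destination's outputs in the second quarter are a function of $Y_j^r$, and its remaining outputs consist of $r$ bits. Fano's inequality gives $nR\le r/2+r+o(n)$. Thus every causally achievable rate is at most $3/8$.

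The two requirements on state knowledge are already needed for a single link.

**Example 6 (The transmitter needs the present state).** Let the $S_i$ be i.i.d. uniform on $\{1,2\}$, and let the input be an address $J\in\{1,2\}$ together with a bit. The output is that bit if $J=S$, and an independent uniform bit otherwise. Causal knowledge gives capacity 1.

If the transmitter knows only past states, then $J_i\neq S_i$ with probability $1/2$. Hence $H(Y^n|M,S^n)=n/2$ and $I(M;Y^n|S^n)\le n/2$, so the capacity is at most $1/2$.

**Example 7 (The receiver needs the state).** Consider a binary memory whose cells are stuck at 0 or at 1, each with probability $p/2$, where only the encoder knows the defects. The noncausal capacity is $1-p$, and the causal capacity is $1-H(p/2)$ [11, Ch. 7]. The latter is strictly smaller for $0<p<1$.

## VI. Gaussian Fading Networks

In a Gaussian fading network, subchannel $e$ produces the real vector

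$$\tilde Y_{e,i}=H_{e,i}X_{e,i}+\tilde Z_{e,i}.$$

The noise vectors $\tilde Z_{e,i}\sim\mathcal N(0,\Lambda_e)$ are independent, and each $\Lambda_e$ is positive definite. Each node in $\mathcal R_e$ observes a fixed subvector of $\tilde Y_{e,i}$. These subvectors may overlap, which allows noiseless output feedback. The state is the matrix $H_{e,i}$, and the cost of an input is its squared norm. Complex networks are included by separating real and imaginary parts.

**Theorem 3.** *If the fading process is stationary and ergodic, then $\mathcal C_{\rm nc}=\mathcal C_{\rm lc}$. This region depends on the fading only through the marginal laws of $H_{1,1},\ldots,H_{E,1}$.*

*Proof.* The process is admissible by the ergodic theorem, so it remains to verify (R). If every component of $x$ has cost at most $b$, then $\|x\|^2\le Nb$. Pinsker's inequality gives

$$d_{\rm TV}\big(\mathcal N(Hx,\Lambda_e),\mathcal N(H'x,\Lambda_e)\big)\le\tfrac12\big\|\Lambda_e^{-1/2}(H-H')x\big\|\le\tfrac12\sqrt{Nb}\,\big\|\Lambda_e^{-1/2}\big\|\,\|H-H'\|.$$

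Passing to the observed subvectors cannot increase this distance. A partition of the matrix space into sufficiently small cubes therefore satisfies (R), and Theorem 1 applies. ∎

**Remark 3.** The cubes are chosen after the length-$n$ code has been fixed, and their number may be far larger than $n$. A single sequence of length $n$ then cannot have the correct cell frequencies. This is why Lemma 1 provides a list of reference sequences.

## VII. Conclusion

We proved that advance knowledge of the states does not enlarge the capacity region of a memoryless network in which the transmitters of each subchannel know its present state and the receivers learn it afterward. This removes the restriction to bipartite networks in [5]. It also shows that knowledge of remote subchannels, and correlation of the states over time or across subchannels, have no effect on capacity. The proof does not require a formula for the capacity region. The causal code is, however, much longer than the code that it simulates, and we leave open how much additional delay is unavoidable.

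## Appendix

### A. Proof of Lemma 1

Let $\zeta=\eta/4$, so that $(1+\zeta)/(1-\zeta)<1+\eta$. Let $N_{e,A}$ be the number of $i\le n$ with $S_{e,i}\in A$. We first find an event $\mathcal G$, determined by $S^n$, with the following properties:

1. $P(\mathcal G)\ge1-\zeta$.
2. On $\mathcal G$, all states lie in a fixed finite family of cells, each of positive $P_e$-probability.
3. $\mathrm E[N_{e,A}\mathbf 1_{\mathcal G}]\le(1+\zeta)nP_e(A)$ for all $e$ and $A$.

Under (A1), let $\mathcal G$ be the event that $N_{e,\{s\}}\le(1+\zeta)nP_e(s)$ for all $e$ and $s$. Properties 2 and 3 are immediate. By (1), property 1 holds for $n\ge n_0$, where $n_0$ depends only on $\mathbf S$ and $\eta$.

Under (A2), take $n_0=1$. For each $e$, select finitely many cells of positive probability whose total probability is at least $1-\zeta/(nE)$. Let $\mathcal G$ be the event that all $nE$ states lie in selected cells. Property 1 follows from the union bound, and property 3 follows from $\mathrm E N_{e,A}=nP_e(A)$.

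In both cases, for each cell in the finite family and each $j$,

$$\mathrm E[N_{e,A}|\mathcal G]<(1+\eta)nP_e(A),\qquad \mathrm E[h_j(S^n)|\mathcal G]\le(1+\eta)\,\mathrm E\,h_j(S^n).$$

Draw $s^n(1),\ldots,s^n(L)$ independently from the law of $S^n$ given $\mathcal G$. For cells outside the finite family, $d_{e,A}=0$. Only finitely many other inequalities appear in (3) and (4). By the law of large numbers, they all hold with probability tending to one as $L\to\infty$. Hence a suitable list exists. ∎

### B. Proof of Lemma 2

Modify the protocol so that any prescribed symbol of cost greater than $b$ is replaced by the idle symbol. Run the original and modified protocols with the same data, states, and noise. Let $C$ be the total cost of all nodes in the original execution.

On the event $\{C\le b\}$, the two executions coincide. On its complement, the modified cost of each node is at most $nEb$. The executions therefore differ with probability at most $P(C>b)$, and each expected cost increases by at most $nEb\,P(C>b)$. Since $C$ is integrable,

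$$b\,P(C>b)\le\mathrm E[C\mathbf 1_{C>b}]\to0\quad\text{as }b\to\infty .$$

Both quantities are thus at most $\gamma$ for sufficiently large $b$. ∎
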